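\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\dirac}{{\mathbf D}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tH}{\widetilde H}
\newcommand{\tE}{\widetilde E}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Superexponential trapping in electromagnetic scattering]
{Superexponential trapping in electromagnetic scattering by Lipschitz conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

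\begin{abstract}
We determine the worst possible high frequency behaviour of Maxwell scattering by a perfect conductor with Lipschitz boundary. The solution operator, and the inverse of the spin integral operator, are always bounded by $C\exp(k^\beta)$, with $\beta$ depending on the conductor. Our main result is that no fixed $\beta$ suffices. For each $\beta$ we construct a conductor, star-shaped and smooth except at one point, on which both norms exceed $\exp(k^\beta)$ along a sequence of wave numbers, and which has resonances at distance at most $\exp(-k^\beta)$ from the real axis. The trapped field is a surface wave in a corrugated cone. Both polarizations have to be controlled by the shape of a single wall, and this requires its second variation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the estimate
\begin{equation}\label{eq:intro}
 \|(E,H)\|_{L_2(\Omega\cap B)}\le C\exp(k^\beta)\,\|(E_T,H_N)\|_{L_2(\pd\Omega)},\qquad k\ge1,
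\end{equation}
for outgoing electromagnetic fields with wave number $k$. Here $\Omega\subset\R^3$ is the connected exterior of a bounded Lipschitz domain, $B$ is a large ball, and the tangential electric field $E_T$ and the normal magnetic field $H_N$ are the data in the perfect conductor problem. We prove that \eqref{eq:intro} always holds for some $\beta$, and that for any given $\beta$ it fails for some star-shaped conductor.

Ros\'en~\cite{R} reduced this scattering problem to the spin integral equation, which is invertible in $L_2$ on every Lipschitz surface and at every real $k\ne0$. The proof of invertibility rests on Rellich's lemma and gives no bound on the inverse. But it is the growth of the inverse with $k$ that decides how accurately an equation must be discretized, and our results determine this growth in the worst case.

Experience with the Helmholtz equation suggests a different answer. Outside a smooth obstacle, Burq~\cite{Bu} proved that the cut-off resolvent is at most $e^{Ck}$, and that resonances stay at distance $e^{-Ck}$ from the real axis. Outside a star-shaped sound-soft obstacle it is $O(1/k)$, with no smoothness needed; see Chandler-Wilde and Monk~\cite{CM}, who build on work of Morawetz. For Lipschitz obstacles it is polynomially bounded off a small set of wave numbers, by Lafontaine, Spence and Wunsch~\cite{LSW}. The closest result known to us in the opposite direction is by Chandler-Wilde and Sadeghi~\cite{CS}, who obtain arbitrarily fast growth for compact sound-soft obstacles on which no regularity is imposed. The underlying question of quantitative unique continuation up to a Lipschitz boundary is raised by Burq and Zuily~\cite{BZ}. For the Dirichlet Laplacian on locally star-shaped domains it is answered by Apraiz, Escauriaza, Wang and Zhang~\cite{AEWZ}.

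Our construction starts from the fact that a grooved conductor carries surface waves, see \cite{BS,PMG}. We show that grooves and wave can be deformed continuously into a copy of themselves at one third of the size. Repeating this along the wall of a narrow cone gives an approximate solution which decays like $\exp(-|x|^a)$. Gaining decay by passing to ever higher modes is the idea behind the counterexamples of Pli\'s~\cite{Pl} and Meshkov~\cite{Me}. There the coefficients of the equation are adjusted, whereas here only the wall may move.

The main difficulty is to make the solution exact, since the errors excite an unbounded number of slowly decaying modes of both polarizations. Cancelling finitely many radiating modes by moving a boundary is a known technique, see Nazarov~\cite{Na}. But the first variation of our wall does not reach the transverse magnetic modes. We reach them with the second variation, produced by small bumps in the spirit of \cite{AVV}. The second variation has a sign, so the available corrections form only a convex cone. The key Lemma~\ref{lem:dense} shows that this cone is nevertheless dense.

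Section~\ref{sec:main} contains self-contained statements of the results, and Section~\ref{sec:upper} the proof of the upper bound. The approximate solution is built in Section~\ref{sec:cone}. Its errors are moved to the wall in Section~\ref{sec:bulk} and cancelled there in Section~\ref{sec:wall}. The conductor is assembled in Section~\ref{sec:constr}, and Section~\ref{sec:compare} compares the results with classical estimates.

\section{The main estimates}\label{sec:main}

Let $\Omega^+\subset\R^3$ be a bounded strongly Lipschitz domain with connected exterior $\Omega$, let $n$ be the unit normal pointing into $\Omega$, and fix a ball $B=B(0,R)\supset\overline{\Omega^+}$.

\subsection{The scattering problem}

Maxwell's equations $\curl E=ikH$, $\curl H=-ikE$ are equivalent to the Dirac equation $\dirac F=ikF$ for the multivector field $F=E+*H$. On $\mH=L_2(\pd\Omega;\wedge\C^3)$ we use the anticommuting orthogonal reflections
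$$Nf=n\hat fn,\qquad Sf=nf,$$
where products are Clifford products and $\hat f$ is the involution which negates vectors. Write $N^\pm=\frac12(I\pm N)$ and $S^\pm=\frac12(I\pm S)$. For an electromagnetic field, $N^+F=E_T+*H_N$. Let
$$\Psi_k=(\dirac-ik)\Phi_k,\qquad \Phi_k(x)=-\frac{e^{ik|x|}}{4\pi|x|},$$
$$C_k^\Omega f(x)=-\int_{\pd\Omega}\Psi_k(y-x)n(y)f(y)\,dy,\qquad x\in\Omega,$$
and let $C_k$ be the principal value Cauchy integral on $\pd\Omega$, normalized so that $C_k^2=I$. We use the following results from \cite[Sec.~3--5]{R}, where $\im k\ge0$ and $k\neq0$.

\begin{itemize}
\item The operators $C_k^\pm=\frac12(I\pm C_k)$ are complementary projections onto the traces of solutions in $\Omega^+$ and of outgoing solutions in $\Omega$ respectively. An outgoing solution with trace $f$ equals $C_k^\Omega f$.
\item The spin integral operator
\begin{equation}\label{eq:spin}
 T_k=I-(N+S+SN)C_k=2(N+S)(N^+C_k^--S^-C_k^+)
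\end{equation}
is invertible on $\mH$. For $g\in N^+\mH$, the function $f=2T_k^{-1}(I+S)g$ is the trace of the unique outgoing solution with $N^+f=g$.
\item If $g=E_T+*H_N$ and $\nabla_T\times E_T=ikH_N$, then this solution is an electromagnetic field.
\end{itemize}

Let $\Gamma(k)$ be the supremum of $\|F\|_{L_2(\Omega\cap B)}/\|N^+f\|$ over outgoing electromagnetic fields $F$ with trace $0\ne f\in\mH$. We call $k\in\C\setminus\{0\}$ a \emph{Maxwell resonance} if there is $0\ne f\in C_k^-\mH$ such that $N^+f=0$ and $C_k^\Omega f$ is an electromagnetic field.

For $|k|\ge1$ and bounded $\im k$, we have $\Psi_k-\Psi_0=O(|k|^2/|x|)$ on bounded sets. By the Coifman--McIntosh--Meyer theorem~\cite{CMM}, the non-tangential maximal function of $C_k^\Omega f$ in $\Omega\cap B$ therefore has $L_2$ norm at most $C|k|^2\|f\|$. In particular $\Gamma(k)\le Ck^2\|T_k^{-1}\|$ for $k\ge1$.

\subsection{The theorems}

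\begin{thm}\label{thm:upper}
For every $\Omega^+$ as above there are $\beta,C<\infty$ such that
$$\Gamma(k)+\|T_k^{-1}\|\le C\exp(k^\beta),\qquad k\ge1.$$
\end{thm}

\begin{thm}\label{thm:lower}
For every $\beta<\infty$ there is a bounded strongly Lipschitz domain $\Omega^+$, star-shaped with respect to a ball and with $C^\infty$ boundary except at one point, and a sequence $k_j\to\infty$, such that
$$\Gamma(k_j)\ge\exp(k_j^\beta),\qquad \|T_{k_j}^{-1}\|\ge\exp(k_j^\beta),$$
and such that there is a Maxwell resonance within distance $\exp(-k_j^\beta)$ of each $k_j$.
\end{thm}

Theorem~\ref{thm:lower} is deduced from the existence of the following eigenfield, which also vanishes to infinite order at a boundary point.

\begin{thm}\label{thm:cone}
For every $a<\infty$ there are $k>0$, a Lipschitz function $h\ge0$ on $\R^2$ which vanishes at $0$ and is smooth elsewhere, and a non-zero solution of Maxwell's equations in $\{x_3>h(x_1,x_2)\}$, smooth up to the boundary away from $0$, such that $n\times E=0$ on the boundary and
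$$|\nabla^j(E,H)(x)|\le C_j\exp(-|x|^a-|x|^{-a}),\qquad j=0,1,2,\ldots$$
\end{thm}

\section{The upper bound}\label{sec:upper}

\begin{lem}\label{lem:rellich}
Let $|k|\ge1$ and $0\le\im k\le1$. If $f\in C_k^-\mH$ and $F=C_k^\Omega f$, then
\begin{equation}\label{eq:rellich}
 \|f\|^2\le C\|N^+f\|\|f\|+C|k|\|F\|^2_{L_2(\Omega\cap B)}.
\end{equation}
Moreover $\|T_k^{-1}\|\le C\sup\{\|f\|/\|N^+f\|:0\neq f\in C_k^-\mH\}$, and $\|T_k^{-1}\|\le C|k|$ when $\im k=1$.
\end{lem}

\begin{proof}
We use the Rellich form from \cite{Ax,R}. Take $\theta\in C_0^\infty(B;\R^3)$ with $\theta\cdot n\ge c>0$. Since $\dirac\hat F=-ik\hat F$, Stokes' theorem bounds $|\int_{\pd\Omega}(n\hat f,f\theta)|$ by $C|k|\|F\|^2_{L_2(\Omega\cap B)}$. On the other hand
$$(n\hat f,f\theta)=(Nf,f\theta n),\qquad Nf=2N^+f-f,\qquad \re(f,f\theta n)=(\theta\cdot n)|f|^2.$$
This gives \eqref{eq:rellich}.

Since $N^+S^-N^+=\frac12N^+$, the ranges of $N^+$ and $S^-$ meet at the angle $\pi/4$. Hence \eqref{eq:spin} shows that $\|N^+C_k^-u\|+\|S^-C_k^+u\|\le C\|T_ku\|$ for $u\in\mH$. For $v\in C_k^+\mH$, Stokes' theorem in $\Omega^+$ gives $\int(nv,v)\le0$, that is $\|S^+v\|\le\|S^-v\|$. This proves the second statement. Finally, $S$ swaps $N^\pm\mH$, so
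\begin{equation}\label{eq:flux}
 \Big|\int_{\pd\Omega}(nf,f)\Big|\le2\|N^+f\|\|f\|.
\end{equation}
When $\im k=1$, the integral equals $2\|F\|^2_{L_2(\Omega)}$, and \eqref{eq:rellich} yields $\|f\|\le C|k|\|N^+f\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By continuity it suffices to consider large $k$. Let $\beta>2$, and assume that $f\in C_k^-\mH$, $\|f\|=1$ and $\|N^+f\|\le\exp(-k^\beta)$. We derive a contradiction when $\beta$ is large.

Let $v$ be a component of $F=C_k^\Omega f$. Cutting $v$ off near $\pd\Omega$, we see that $v=\Phi_k*q$ for $|x|\geq R$, with $q$ supported in $B$ and $|q|\le Ck^2$. Expand $v=\sum a_{lm}h_l(k|x|)Y_{lm}$ there. For $t>0$, the spherical Bessel and Hankel functions satisfy
$$|j_l(t)|\le t^l/(2l+1)!!,\qquad |h_l(t)|\le e^t(2l-1)!!\,t^{-l-1}.$$
The first bound gives $(\sum_m|a_{lm}|^2)^{1/2}\le Ck^3(kR)^l/(2l+1)!!$. Also, by the radiation condition and Stokes' theorem, $\int_{|x|=r}|F|^2$ tends to $\int_{\pd\Omega}(nf,f)$ as $r\to\infty$. So $\sum|a_{lm}|^2\le2k^2\exp(-k^\beta)$ by \eqref{eq:flux}. Using this for $l\le L=k^{\beta-1}$, and the previous estimate for $l>L$, we obtain
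$$\|v\|_{L_2(2R<|x|<3R)}\le e^{Ck}\big((2L)^L\exp(-k^\beta/2)+2^{-L}\big)\le\exp(-ck^{\beta-1}).$$

Let $\delta=k^{-6}$. A point $x\in\Omega\cap B$ at distance at least $\delta$ from $\pd\Omega$ is joined to this shell by a Harnack chain of $O(\log(1/\delta))$ balls. The function $e^{kt}v(x)$ is harmonic in four variables, and is at most $e^{Ck}$ on the corresponding enlarged balls. Iterating the three balls inequality gives
$$|v(x)|\le\exp(Ck-c\delta^\gamma k^{\beta-1}),$$
where $\gamma$ depends only on $\Omega$. For $\beta>6\gamma+2$ this is at most $e^{-k}$. The remaining layer contributes at most $C\delta k^4$ to $\|F\|^2_{L_2(\Omega\cap B)}$, by the non-tangential estimate. Now \eqref{eq:rellich} gives $1\le C/k$, which is false for large $k$. The theorem follows from Lemma~\ref{lem:rellich}, after increasing $\beta$.
\end{proof}

\section{Surface waves and the corrugated cone}\label{sec:cone}

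From here until the end of the proof of Theorem~\ref{thm:cone}, we work with real fields, and $n$ denotes the normal pointing into the domain at hand.

\subsection{A loop of surface waves}

By a \emph{surface wave} we mean a triple $(f,\Lambda,\phi)$, where $f<0$ is smooth and $\pi$-periodic, $0<\Lambda<1$, and $\phi\neq0$ is $H^1$ over a period and satisfies
$$(\Delta+\Lambda^2)\phi=0\ \text{ in }x>f(y),\qquad \pd_n\phi=0\ \text{ on }x=f(y),$$
$$\phi(x,y+\pi)=-\phi(x,y).$$
Expanding in a Fourier series for $x>0$, we see that $\phi$ and its derivatives are $O(\exp(-x\sqrt{1-\Lambda^2}))$.

\begin{lem}\label{lem:loop}
There is a smooth family $(f_t,\Lambda_t,\phi_t)$, $0\le t\le1$, of surface waves, constant near the end points, with
$$f_1(y)=\tfrac13f_0(3y),\qquad\Lambda_1=3\Lambda_0,\qquad\phi_1(x,y)=\phi_0(3x,3y).$$
\end{lem}

\begin{proof}
For even $f$, the antiperiodic Neumann Laplacian splits into an even and an odd part. These act over $0<y<\pi/2$, with a Dirichlet condition at $y=\pi/2$ and at $y=0$ respectively. The spectrum below $1$ is discrete, by Neumann bracketing at $x=0$. Let $e_j(f)$ and $o_j(f)$ be the min-max values of the two parts, truncated at $1$. They are continuous in $f$ and have the following properties.

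\begin{itemize}
\item[(i)] $e_j(Rf)$ and $o_j(Rf)$ are non-increasing in $R>0$, as seen by rescaling $x$.
\item[(ii)] If $f(y_0)<f(y_1)$ for some $0\le y_0<y_1\le\pi/2$, then $e_j(Rf)\to0$ as $R\to\infty$. Indeed, we may use test functions $v(x/R)1_{y<y_1}$ with $v$ supported in $(f(y_0),f(y_1))$. Similarly $o_j(Rf)\to0$ if $f(y_0)>f(y_1)$.
\item[(iii)] If $f$ increases on $[0,\pi/2]$ then $o_1(f)=1$, and if $f$ decreases then $e_1(f)=1$. This is the Poincar\'e inequality on the slices $x=$ const.
\end{itemize}

Along a line segment of profiles $f$, the shear $x\mapsto x-f(y)$ gives an analytic family of forms. If one of $e_j$ or $\min(e_j,o_1)$ stays below $1$ on the segment, it therefore consists of finitely many analytic eigenvalue branches, with analytic eigenfunctions \cite[Ch.~VII]{Ka}. Any two non-zero functions in one eigenspace can be joined through surface waves, using if necessary that translation by $\pi$ turns $\phi$ into $-\phi$. So we can \emph{follow} such an eigenvalue by a piecewise smooth path of surface waves. The path becomes smooth if we reparametrize it to stop at the break points.

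Let $g_1=-2-\cos2y$, $g_2=-2+\cos4y$ and $g_3=-2+\cos2y$. By (ii), choose $f_0=R_0g_1$ with $\Lambda_0^2=e_1(f_0)<1/9$, and let $\phi_0$ be an even eigenfunction. Then $(f_1,\Lambda_1,\phi_1)$ as in the statement is a surface wave, and $\Lambda_1^2=e_j(f_1)$ for some $j$. All profiles on the segment from $f_1$ to $g_1$ have $f(0)<f(\pi/2)$, and all profiles on the polygon $g_1g_2g_3$ are non-constant. By (i), (ii) and Dini's theorem there is $R\ge\max(1,R_0)$ such that $e_j(Rf)<1$ on the segment and $\min(e_j,o_1)(Rf)<1$ on the polygon.

Now follow $e_j$ from $f_1$ to $Rf_1$ and on to $Rg_1$. Follow $\min(e_j,o_1)$ along the polygon to $Rg_3$, and $\min(e_1,o_1)$ back to $Rg_1$. Finally follow $e_1$ to $f_0$. By (iii) the eigenvalues agree at the junctions. The reverse of this path is the required family.
\end{proof}

We extend the family to $t\ge0$ by $f_{t+1}=\frac13f_t(3\,\cdot)$, $\Lambda_{t+1}=3\Lambda_t$ and $\phi_{t+1}=\phi_t(3\,\cdot)$, and we fix
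$$\mu=\tfrac1{36}\min_{0\le t\le1}\sqrt{1-\Lambda_t^2}.$$

\subsection{Potentials and deformations}

We need a form of Maxwell's equations which does not degenerate at $k=0$. A triple $U=(A,Z,u)$ of two vector fields and a function is \emph{admissible} if $A$, $Z$, $u$, $\curl A$, $\curl Z$ and $\nabla u$ are locally square integrable up to the smooth part of the boundary, and $n\times A=0$ there. We write
$$H=k^2Z+\nabla u,\qquad [U]=(H,A),\qquad LU=(\curl A-H,\ \curl Z-A).$$
If $k>0$ and $LU=0$, then $E=ikA$ and $H$ solve Maxwell's equations with $n\times E=0$. Pairs $J=(M,P)$ of vector fields are called \emph{sources}. If the unit of length is changed to $\ell$, then $A$, $u$ and $P$ are divided by $\ell$, $Z$ is divided by $\ell^2$, and $k$ becomes $k\ell$.

From two vector fields $\Theta$ and $\Pi$ we form the Hertz triple
\begin{equation}\label{eq:hertz}
 A=-\curl\Theta-k^2\Pi-\nabla\divv\Pi,\qquad Z=-\Theta-\curl\Pi,\qquad u=-\divv\Theta,
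\end{equation}
which satisfies $LU=((\Delta+k^2)\Theta,(\Delta+k^2)\Pi)$.

Let $\xi$ be a vector field with $\|\nabla\xi\|_\infty$ small. Pulling back $A$ and $Z$ as $1$-forms by $\mathrm{id}+\xi$ preserves admissibility, and turns $LU=0$ in the deformed domain into
\begin{equation}\label{eq:deformed}
 LU=Q(\xi)[U],\qquad Q(\xi)=\det(I+\nabla\xi)(I+\nabla\xi)^{-1}(I+\nabla\xi)^{-T}-I,
\end{equation}
in the original one. Here $\nabla\xi$ is the Jacobian matrix, and $Q$ acts on both $H$ and $A$. Its linear part is $Q'(\xi)=(\divv\xi)I-\nabla\xi-(\nabla\xi)^T$.

A \emph{model} consists of
$$f(y)=\varrho f_t(y_0+y/\varrho),\qquad \phi(x,y)=\phi_t(x/\varrho,y_0+y/\varrho),\qquad \Lambda=\Lambda_t/\varrho,$$
where $t\in[0,1]$, $\varrho\in[1,6]$ and $y_0\in[0,2\pi]$, together with $\lambda\in\R$ and $k\ge0$ such that $\lambda^2+k^2=\Lambda^2$. The models form a compact family. The model domain is $G=\{(x,y,z):x>f(y)\}$, and $d=x-f(y)$ is the \emph{depth}. The model field is
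$$U_*=(\curl(we_z),\ we_z,\ \lambda w),\qquad w=e^{\lambda z}\phi(x,y).$$
It is admissible, $LU_*=0$, and $U_*$ and its derivatives are $O(e^{\lambda z-6\mu d})$. Let $\tau$ be arc length along the profile, with $(n,e_\tau,e_z)$ positively oriented, and write $\phi'=\pd_\tau\phi$. On the wall $d=0$,
\begin{equation}\label{eq:model}
 H_*=e^{\lambda z}(\lambda\phi'e_\tau+\Lambda^2\phi\,e_z),\qquad A_*=e^{\lambda z}\phi'n.
\end{equation}

\subsection{The cone}

For $a\ge2$ and $r>0$, let $t(r)=a|\log r|/\log3$ and $\Lambda(r)=\Lambda_{t(r)}/r$. Then $\Lambda(r)$ is smooth and comparable to $(r^a+r^{-a})/r$. With $s=a\log r$ we have $\log\Lambda(r)=p(s)-s/a$, where $p$ does not depend on $a$. For almost every $a$, the number $1/a$ is a regular value of $p'$ and a point of differentiability of the concave function $c\mapsto\min_s(p(s)-cs)$. We fix such an $a$, as large as we please. Then $\Lambda(r)$ attains its minimum at a single point $r_*$, which is non-degenerate. Therefore
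$$W_1'(r)=\operatorname{sgn}(r_*-r)\sqrt{\Lambda(r)^2-\Lambda(r_*)^2},\qquad W_1(r_*)=0,$$
defines a smooth function. It satisfies
\begin{equation}\label{eq:W}
 |(r\pd_r)^jW_1|\le C_j(r^a+r^{-a}),\qquad W_1\le C-c(r^a+r^{-a}),
\end{equation}
and $|rW_1'|\ge c(r^a+r^{-a})$ when $|\log r|\ge C_0$.

Use spherical coordinates $(r,\vartheta,\theta)$, with $\vartheta$ the polar angle. Given a small angle $\alpha$ and a large integer $\omega_0$, define
$$k=\frac{\omega_0\Lambda(r_*)}{\sin\alpha},\quad W=\frac{\omega_0W_1(r)}{\sin\alpha},\quad \omega=\omega_0(r^a+r^{-a}),\quad \ell=\frac{r\sin\alpha}{\omega}.$$
Here $\ell$ is the local wavelength, and $\ell\le1\le C\ell\omega^2$. With $X=\omega_0(\alpha-\vartheta)/\sin\alpha$ and $Y=-\omega_0\theta$, the corrugated cone and its depth function are
$$\Omega_0=\{X>f_{t(r)}(Y)\},\qquad d=\frac\omega{\omega_0}\big(X-f_{t(r)}(Y)\big).$$
It contains the circular cone $\vartheta<\alpha$ and lies within distance $C\ell$ of it. It is invariant under the rotation by $\pi/\omega_0$ around the $x_3$-axis. A field which changes sign under this rotation is called \emph{odd}.

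The parameter $\omega_0$ will be chosen last, and constants never depend on it. We write $o(1)$ for quantities which tend to zero as $\omega_0\to\infty$, uniformly over the cone, when all other parameters are fixed.

To a point $p$ of the wall we attach the model with parameters
$$t(r_p)-j,\qquad \varrho=3^{-j}\omega(r_p)/\omega_0,\qquad y_0=3^jY_p \bmod 2\pi,$$
where $j=\lfloor t(r_p)\rfloor$, with $\lambda=\ell W'(r_p)$ and wave number $k\ell(r_p)$. Let $\kappa_p$ map the point of $G$ with coordinates $(d,y,z)$ to the point of $\Omega_0$ with depth $d$, $\theta=\theta_p-y/\omega(r_p)$ and $r=r_p+\ell(r_p)z$. On bounded sets, and in every $C^j$ norm, $\ell(r_p)^{-1}\kappa_p$ is within $o(1)$ of a rigid motion and $W\circ\kappa_p=W(p)+\lambda z+o(1)$. We transplant triples and sources by $\kappa_p$, using the unit of length $\ell(r_p)$ and the amplitude $e^{W(p)}$, and treating $A$ and $Z$ as $1$-forms. Deformations $\xi$ are transplanted as vector fields. Transplantation preserves admissibility, and it commutes with $L$ and $Q$ up to errors $o(1)$.

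For $q\in\Omega_0$ and $\ell=\ell(q)$ define
$$\|(F_1,F_2)\|_q=e^{-W(q)}\Big(\ell^{-3}\int_{\Omega_0\cap B(q,\ell)}|F_1|^2+\ell^{-2}|F_2|^2\Big)^{1/2},$$
and, for triples $U$ and for sources $J$ of bounded depth,
$$\|U\|=\sup_q\|[U]\|_q,\qquad \|J\|=\sup_qe^{5\mu d(q)}\|J\|_q.$$

We can now write down the approximate solution. Given $D\ge12$, take a smooth $\chi$ which is $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$, and let
$$w_0=\ell^2e^W\phi_{t(r)}(X,Y)\chi(d/D).$$
In every chart $\kappa_p$, the triple $(\curl(w_0e_r),w_0e_r,W'w_0)$ is within $o(1)$, in $C^1$, of the model triple formed from $\chi(d/D)w$. The latter is admissible. Subtracting from the first field an extension of its tangential trace, of size $o(1)$ in $C^1$, we obtain an odd admissible triple $U_0$. It is supported in $d\le D$, is within $o(1)$ of $U_*$ for $d\le D/2$, and satisfies
\begin{equation}\label{eq:defect}
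 \|LU_0\|\le Ce^{-\mu D/2}+o(1),
\end{equation}
with $C$ independent of $D$.

\section{Corrections in the interior}\label{sec:bulk}

In this section we move sources to the wall without losing the decay $e^W$. We need a global estimate, which loses powers of $\omega$, and a local estimate, which does not. The first follows H\"ormander's method \cite[Ch.~VIII]{Ho}, with the weight
$$\tW=W-10\log\omega+\frac{\mu\omega}8\Big(\frac{\sin^2\vartheta}{\sin^2\alpha}-1\Big)$$
on the cone $\vartheta<2\alpha$. Note that $e^{\tW}\le C\omega^{-10}e^W$ within distance $2\ell$ of $\Omega_0$.

\begin{lem}\label{lem:carleman}
Let $\alpha$ be small and then $\omega_0$ large. If $F$ has no Fourier modes $e^{im\theta}$ with $|m|<\omega_0-1$, and the right hand side below is finite, then $(\Delta+k^2)v=F$ has a solution in $\vartheta<2\alpha$, linear in $F$, with
$$\int e^{-2\tW}v^2\le C\int\omega\ell^4e^{-2\tW}F^2.$$
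\end{lem}

\begin{proof}
In this proof, constants do not depend on $\alpha$. Let $\gamma=\mu/(4\omega\ell^2)$, and let $\nabla'$ be the gradient in $(x_1,x_2)$. The last term in $\tW$ equals $\frac12\gamma(x_1^2+x_2^2)-\mu\omega/8$. By \eqref{eq:W},
$$\nabla^2\tW=\gamma\operatorname{diag}(1,1,0)+O(\alpha\gamma),\qquad |\nabla\tW|+k\le C/\ell,$$
and $\pd_3\tW=W'\cos\vartheta+O(\alpha/\ell)$. Moreover $\gamma\ell^2=o(1)$ and $\Delta^2\tW=o(1)\gamma\ell^{-2}$.

Let $v$ be a test function without the excluded modes. Write $e^{\tW}(\Delta+k^2)e^{-\tW}=P_1+P_2$, where $P_1=\Delta+k^2+|\nabla\tW|^2$ and $P_2=-2\nabla\tW\cdot\nabla-\Delta\tW$, and put
$$I_0=\int\gamma\ell^{-2}v^2,\quad I_1=\int\gamma|\nabla v|^2,\quad I'=\int\gamma|\nabla'v|^2,\quad I_2=\|P_1v\|^2+\|P_2v\|^2.$$
Integration by parts gives
\begin{align*}
 \|(P_1+P_2)v\|^2&=I_2+\int4\nabla^2\tW(\nabla v,\nabla v)+\big(4\nabla^2\tW(\nabla\tW,\nabla\tW)-\Delta^2\tW\big)v^2\\
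 &\ge I_2+4I'-C\alpha(I_0+I_1)-o(1)I_0.
\end{align*}
Pairing $P_1v$ with $\chi^2\gamma v$, where $\chi$ is $1$ or a fixed smooth cutoff in $r$, gives
\begin{equation}\label{eq:pair}
 \int\chi^2\gamma|\nabla v|^2=\int\chi^2\gamma(k^2+|\nabla\tW|^2)v^2+o(1)(I_0+I_2).
\end{equation}
In particular $I_1\le CI_0+o(1)I_2$.

Where $|\log r|\ge C_0$ we have $|\pd_3\tW|\ge c/\ell$, and so $|\pd_3v|\le C(|\nabla'v|+\ell|P_2v|+\ell\gamma|v|)$. By \eqref{eq:pair}, the part of $I_0$ from $|\log r|\ge C_0+1$ is thus at most $CI'+o(1)(I_0+I_2)$. In the remaining region $\omega\le C\omega_0$, and the absence of low modes shows that this part of $I_0$ is at most $CI'$. Hence $I_0+I_1\le CI'+o(1)I_2$. For small $\alpha$ we conclude that $I_0\le C\|(P_1+P_2)v\|^2$. The lemma follows by duality, on taking the solution of least norm.
\end{proof}

From now on $\alpha$ is fixed.

\begin{lem}\label{lem:flat}
Let $\lambda^2+k^2\le1$ and $x_0\ge-C_*$, and let $F\in L_2(\R^3)$ be supported in the ball of radius $2$ around $(x_0,0,0)$. Then $(\Delta+k^2)v=F$ has a solution, linear in $F$, such that for all $m$ and all $q=(x,y,z)$ with $x\ge-C_*$,
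$$\|v\|_{H^2(B(q,1))}\le Ce^{4\mu x_0}e^{\lambda z-\mu x}(1+|y|+|z|)^{-m}\|F\|_2,$$
where $C$ depends only on $m$, $\mu$ and $C_*$.
\end{lem}

\begin{proof}
After subtracting a cut off version of $(\re\Phi_k)*F$, we may assume that $F$ is smooth, with bounds, and supported in a ball of radius $4$. Multiply by $e^{-\lambda z}$ and take the Fourier transform in $(y,z)$. The operator becomes $\pd_x^2-\nu^2$, where $\nu^2=s_1^2-(\lambda+is_2)^2-k^2$ and $\re\nu\ge0$. Let $\chi$ be a smooth function of $\re\nu$, which is $0$ below $2\mu$ and $1$ above $3\mu$. We use the fundamental solution
$$-\chi\frac{e^{-\nu|x|}}{2\nu}-(1-\chi)1_{x<0}\frac{\sinh\nu x}{\nu}.$$
It is smooth in $s=(s_1,s_2)$. Up to powers of $1+|s|$, each of its $s$-derivatives is $O(e^{-\mu x})$ for $x>0$ and $O(e^{4\mu|x|})$ for $x<0$. Convolving in $x$ and inverting the Fourier transform gives the estimate.
\end{proof}

\begin{prop}\label{prop:bulk}
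There is a constant $C_1$ with the following property. For every $D$, if $\omega_0$ is large, there is a linear map $J\mapsto V$ from odd sources supported in $d\le D$ to odd admissible triples, such that $J-LV$ is supported in $d\le1$ and
$$\|V\|+\|J-LV\|\le C_1\|J\|.$$
On bounded sets, $[V]$ and $LV$ depend continuously on $J$ in the weak $L_2$ topology on compact subsets of $\overline{\Omega_0}\setminus\{0\}$.
\end{prop}

\begin{proof}
Cut the layer $d\le D$ into cells of size $\ell$. For a cell at depth $d_0$, let $p$ be a nearest point on the circular cone $\vartheta=\alpha$. Use Cartesian coordinates at $p$ with unit $\ell(p)$, with $x$ along the inward normal and $z$ along the generator. The cell is then centred at $(x_0,0,0)$, with $|x_0-d_0|\le C$. Apply Lemma~\ref{lem:flat}, with $\lambda=\ell W'(p)$, to each component of $J$ on the cell, and cut the solution off at radius $\omega(p)^{1/4}$.

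In this ball $\Omega_0\subset\{x\ge-C_*\}$, since the circular cone is convex. The Hessians of $W$ and $\tW$ are $O(1/\omega)$ in these units, so
$$W=W(p)+\lambda z+O(1),\qquad \tW=W(p)-10\log\omega(p)+\lambda z-\tfrac14\mu x\cos\alpha+O(1).$$
Sum over the cells and project onto odd fields. The factor $e^{4\mu x_0}$ is dominated by the weight in $\|J\|$, and $(1+|y|+|z|)^{-3}$ is summable along the wall. We obtain $(\Theta,\Pi)$ with
\begin{equation}\label{eq:hertzbound}
 \sum_{j\le2}\ell^{j-2}\|(\nabla^j\Theta,\nabla^j\Pi)\|_q\le C\|J\|,
\end{equation}
with $C$ independent of $D$. It solves $(\Delta+k^2)(\Theta,\Pi)=J$ in $\Omega_0$, up to an error from the cutoffs. By the expansion of $\tW$, this error is $O(\omega^{-m}e^{\tW}\|J\|)$ in local $L_2$ mean, for every $m$.

Extend the error by zero. It is an odd field, so its Cartesian components have no modes with $|m|<\omega_0-1$. Remove it by Lemma~\ref{lem:carleman}, and project onto odd fields again. Since $\ell^{-9/2}\le C\omega^9$, interior regularity shows that this correction contributes $o(1)\|J\|$ to \eqref{eq:hertzbound}.

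The Hertz triple \eqref{eq:hertz} now solves $LU=J$. To make it admissible, replace $A$ by $(1-\chi(d))A$, with $\chi$ as in the definition of $w_0$. This adds the source $(-\curl(\chi A),\chi A)$, which is bounded by $C\|J\|$ since $\curl A=H+M$. The continuity holds because we have used only locally finite sums of bounded operators, and the bounded Hilbert space operator from Lemma~\ref{lem:carleman}.
\end{proof}

\section{Corrections at the wall}\label{sec:wall}

In this section we work in a model. We use the boxes
$$G_j=\{0\le d<2j,\ |y|<40j,\ |z|<40j\},\qquad j=1,2,3,$$
and compare different models through the coordinates $(d,y,z)$.

\subsection{A local parametrix}

Fix a smooth bounded domain $G'\subset G$, independent of the model in these coordinates, which contains the interior of $G_3$. For a source $(M,P)$ supported in $G_1$, let
$$(\Theta,\Pi)=-\int_0^1e^{s(\Delta+k^2)}(M,P)\,ds.$$
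The heat semigroups are taken on $G'$, with the boundary conditions $n\cdot\Theta=0$, $n\times\curl\Theta=0$ and $n\times\Pi=0$, $\divv\Pi=0$. These are the absolute and relative elliptic boundary problems for the Hodge Laplacian \cite[Ch.~5]{Ta}. The Hertz triple \eqref{eq:hertz} is then admissible. Multiply it by a cutoff which is $1$ on $G_2$ and has compact support in $G_3$, and call the result $\mE J$. Elliptic regularity up to the boundary gives the following, with all operators depending continuously on the model.

\begin{itemize}
\item[(a)] $L\mE J=J-\mR J$, where $\mR$ has a kernel $\mR(\cdot,\cdot)$ which is smooth on $\overline{G_3}\times\overline{G_1}$.
\item[(b)] $J\mapsto[\mE J]$ is bounded on $L_2$, and its kernel is bounded away from the diagonal.
\item[(c)] On $G_1$ we have $[\mE J]=-\bP J$, up to an operator which is bounded from $L_2$ to $H^1$. Here $\bP(M,P)=(\bP_NM,\bP_DP)$, where $\bP_N$ and $\bP_D$ are the orthogonal projections onto $\nabla H^1(G')$ and $\nabla H_0^1(G')$.
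\end{itemize}

For (c), note that $[\mE J]=-(\nabla\divv\Theta,\nabla\divv\Pi)$ up to terms of lower order, and that the boundary conditions give $\nabla\divv\Theta=\bP_N\Delta\Theta$ and $\nabla\divv\Pi=\bP_D\Delta\Pi$.

\subsection{Bumps}

A \emph{bump} is given by a point $p$ on the wall of $G_1$ and a function $g\in C_0^\infty(\R^2)$ with $\int g=0$. Use Cartesian coordinates $(x',y',z')$ at $p$ along $(n,e_\tau,e_z)$. Let $\zeta=g(y',z')\chi_0(x')$, where $\chi_0$ is a fixed test function with $\chi_0(0)=1$. For small $\sigma\ge0$ and $\delta>0$ we consider the deformation
$$\xi_{\sigma,\delta}=\sigma\delta\,\zeta(\cdot/\delta)\,n(p).$$
Since $Q(\xi_{\sigma,\delta})=O(\sigma)$, a Neumann series and (b) give a unique solution of
\begin{equation}\label{eq:bumpsource}
 J_{\sigma,\delta}=Q(\xi_{\sigma,\delta})[U_*+\mE J_{\sigma,\delta}].
\end{equation}
It is supported within $C\delta$ of $p$, and $\|J_{\sigma,\delta}\|_2\le C\sigma\delta^{3/2}$, $\|J_{\sigma,\delta}\|_1\le C\sigma\delta^3$. By (a), the triple $U_*+\mE J_{\sigma,\delta}$ solves the deformed equation \eqref{eq:deformed}, up to the error $-\mR J_{\sigma,\delta}$.

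\begin{lem}\label{lem:bump}
For each $g$ there is $m_p\in\R^6$, continuous in $p$ and the model, such that $b=\mR(\cdot,p)m_p$ satisfies
$$\|\mR J_{\sigma,\delta}-\sigma^2\delta^3b\|_2\le C\sigma^3\delta^3+\delta^3\epsilon(\delta).$$
Here $\epsilon(\delta)\to0$ as $\delta\to0$, uniformly in $\sigma$ and the model, and locally uniformly in $p$. If $\tH$ is tangential and $\tE$ is normal at $p$, then
\begin{equation}\label{eq:moment}
 m_p\cdot(\tH,\tE)=\int_{\R^2}\Big(|s|^2A_*\cdot\tE-(s\cdot H_*)(s\cdot\tH)\Big)\frac{|\hat g(s)|^2}{|s|}\,ds,
\end{equation}
where $H_*$ and $A_*$ are evaluated at $p$ and $\hat g$ is the unitary Fourier transform.
\end{lem}

\begin{proof}
Write $J=J_{\sigma,\delta}$ and $Q=Q(\xi_{\sigma,\delta})$. By (a), $\mR J=\mR(\cdot,p)\int J+O(\delta^4)$. Also $J=Q[U_*]+Q[\mE Q[U_*]]$, up to an error $O(\sigma^3\delta^3)$ in $L_1$. Dilate by $1/\delta$ around $p$ and let $\delta\to0$. The remainder in (c) disappears, since $H^1\subset L_6$. The projections converge weakly, on compactly supported fields, to those of the half space $x'>0$. Indeed, a weak limit is a gradient, of a function with zero trace in the case of $\bP_D$, and it satisfies the defining orthogonality against test functions. The convergence is uniform, by compactness of the set of parameters. Thus, up to $\epsilon(\delta)$,
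$$\delta^{-3}\int J=\int_{x'>0}(Q-Q\bP Q)(H_*,A_*)+O(\sigma^3),$$
where now $Q=Q(\sigma\zeta n)=\sigma Q_1+\sigma^2Q_2+O(\sigma^3)$, and $n$, $H_*$, $A_*$ are constant. Since $\int_{x'>0}\nabla\zeta=0$ we have $\int Q_1=0$. This proves the estimate, with
$$m_p=\int_{x'>0}(Q_2-Q_1\bP Q_1)(H_*,A_*).$$

For tangential $H$ we have $QH\cdot H=\sigma\pd_{x'}\zeta\,|H|^2$, so $Q_2H\cdot H=0$. The field $Q_1H=(\pd_{x'}\zeta)H-(H\cdot\nabla\zeta)n$ is divergence free with normal trace $-H\cdot\nabla g$. So $\bP_NQ_1H$ is the gradient of the harmonic function with this Neumann datum, and
$$\|\bP_NQ_1H\|^2=\int(s\cdot H)^2|\hat g|^2|s|^{-1}ds.$$
For the normal vector, $Q_1n=-\nabla\zeta$ and $Q_2n\cdot n=|\nabla\zeta|^2$. The difference $\|\nabla\zeta\|^2-\|\bP_D\nabla\zeta\|^2$ is the energy $\int|s||\hat g|^2ds$ of the harmonic extension of $g$. Polarization gives \eqref{eq:moment}.
\end{proof}

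\subsection{The cone of corrections}

Let $\mathcal K\subset L_2(G_3)$ be the convex cone of all sources
\begin{equation}\label{eq:cone}
 LU-Q'(\xi)[U_*]-\sum_ic_ib_i.
\end{equation}
Here $U$ is admissible with compact support in $G_3$, which may meet the wall, and $\xi$ is smooth with compact support in $\{|d|<2,\ |y|,|z|<40\}$. The sum is finite, $c_i\ge0$, and the $b_i$ come from bumps as in Lemma~\ref{lem:bump}.

\begin{lem}\label{lem:dense}
In every model, $\mathcal K$ is dense in $L_2(G_3)$.
\end{lem}

\begin{proof}
Otherwise there is a non-zero $\psi=(\tH,\tE)\in L_2(G_3)$ with $\langle J,\psi\rangle\le0$ for all $J\in\mathcal K$. It annihilates the first two terms in \eqref{eq:cone}. From the first term we get
\begin{equation}\label{eq:adjoint}
 \curl\tH=\tE,\qquad\curl\tE=k^2\tH,\qquad\divv\tH=0
\end{equation}
in $G_3$, and $n\times\tE=0$, $n\cdot\tH=0$ on the wall. Taking $U=\mE J$ shows that $\psi=\mR^*\psi$ on $G_1$. So $\psi$ is smooth up to the wall there, and $\langle b,\psi\rangle=m_p\cdot\psi(p)$.

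The second term gives $\int\mathcal T:\nabla\xi=0$, where
$$\mathcal T=(H_*\cdot\tH+A_*\cdot\tE)I-H_*\otimes\tH-\tH\otimes H_*-A_*\otimes\tE-\tE\otimes A_*.$$
All four fields are divergence free, so by \eqref{eq:adjoint}
$$\divv\mathcal T=H_*\times\tE+k^2\tH\times A_*+k^2A_*\times\tH+\tE\times H_*=0.$$
On the wall, $\mathcal Tn=(H_*\cdot\tH-A_*\cdot\tE)n$. Therefore
\begin{equation}\label{eq:first}
 H_*\cdot\tH=A_*\cdot\tE\quad\text{on the wall of }G_1.
\end{equation}

Insert \eqref{eq:first} in \eqref{eq:moment}. Since $\langle b,\psi\rangle\ge0$, we obtain
$$\int(s^\perp\cdot H_*)(s^\perp\cdot\tH)|\hat g|^2|s|^{-1}ds\ge0$$
for every $g$, where $s^\perp$ is $s$ rotated by $\pi/2$. We can make $\hat g$ concentrate near any line through the origin. Hence $(e\cdot H_*)(e\cdot\tH)\ge0$ for all tangential $e$. It follows that $\tH=cH_*$, with $c$ smooth, on the part of the wall of $G_1$ where $\phi>0$.

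There $n\cdot\tE=\pd_\tau\tH_z-\pd_z\tH_\tau$. By \eqref{eq:model}, the identity \eqref{eq:first} becomes the transport equation
\begin{equation}\label{eq:transport}
 \Lambda^2\phi\phi'\,\pd_\tau c-\lambda(\phi')^2\,\pd_zc=\big(\Lambda^4\phi^2+(\lambda^2-k^2)(\phi')^2\big)c.
\end{equation}
The function $\phi$ does not vanish identically on the wall, since it would then have zero Cauchy data. Being antiperiodic with antiperiod at most $6\pi$, it has a positive maximum on the wall at a point with $|y|\le6\pi$. The interval of positivity around this point lies in $|y|\le12\pi<40$.

Follow the flow $\dot\tau=\Lambda^2\phi\phi'$, $\dot z=-\lambda(\phi')^2$ from a point near this maximum, with $z$ near $0$. Along it, the derivative of $\log\phi$ is $\Lambda^2(\phi')^2$. So $\phi$ increases, and the integral of $(\phi')^2$ over all positive times is small. The trajectory therefore stays in a compact part of the wall of $G_1$ on which $\phi>0$, and $c$ is bounded there. But by \eqref{eq:transport}, $|c|$ grows exponentially along the trajectory unless it vanishes initially.

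Hence $c=0$ on an open piece of the wall. On this piece $\tH=0$, so $n\cdot\tE=0$ and $\psi=0$. The extension of $\psi$ by zero across the piece solves \eqref{eq:adjoint}, and is therefore real analytic. Since $G_3$ is connected, $\psi=0$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:wall}
For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. In each model there are at most $C_\varepsilon$ bumps $(p_i,g_i)$, and a map $J\mapsto(U,\xi,(c_i))$ from $L_2(G_1)$ to data as in \eqref{eq:cone}, such that
$$\Big\|LU-Q'(\xi)[U_*]-\sum c_ib_i-J\Big\|_2\le\varepsilon\|J\|_2,$$
$$\|[U]\|_2+\|\xi\|_{C^1}+\sum c_i\le C_\varepsilon\|J\|_2.$$
This remains true if the $p_i$ are moved by at most $1/C_\varepsilon$. The $g_i$ belong to a finite set, the $p_i$ to a compact set, and $\xi$ to a finite dimensional space, all independent of the model. Moreover $U-\mE J$, $\xi$ and $c_i$ are continuous functions of finitely many bounded linear functionals of $J$.
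\end{prop}

\begin{proof}
Fix a model. Since $\mR$ is compact, it is within $\varepsilon/4$ in norm of an operator $J\mapsto\sum l_j(J)Y_j$ of finite rank. Adding the pairs $(-l_j,-Y_j)$ to the list, we can write this as $\sum\max(l_j(J),0)Y_j$. By Lemma~\ref{lem:dense}, approximate each $Y_j$ by an element \eqref{eq:cone}. Take the combination of the corresponding data with the coefficients $\max(l_j(J),0)$, and add $\mE J$ to $U$. By (a), this gives the estimate with $\varepsilon/2$. By continuity, the same functionals and data give it with $\varepsilon$ in all nearby models and for all nearby $p_i$. Finitely many such neighbourhoods cover the family of models.
\end{proof}

\section{Construction of the conductor}\label{sec:constr}

\subsection{The eigenfield}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
We choose $\varepsilon$, $\sigma$, $\delta$, $D$ and $\omega_0$ in this order, and solve \eqref{eq:deformed} in $\Omega_0$ by a fixed point argument. Below, $C_\varepsilon$ denotes constants which do not depend on the last four parameters.

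Divide the layer $d\le1$ into cells which are permuted freely by the rotation. Let each cell lie in a box $\kappa_p(G_1)$, in such a way that the boxes $\kappa_p(G_3)$ have bounded overlap. For one cell in each orbit take the bumps from Proposition~\ref{prop:wall}, and carry them to the other cells by rotation. Each bump has at most $C_\varepsilon$ others nearby. Moving them one orbit at a time, as the proposition allows, we can arrange that any two are at distance at least $\ell/C_\varepsilon$.

Let $\mathcal B$ be the set of odd sources supported in $d\le D$ with $\|J\|\le\eta$, where $\eta$ is fixed below. It is convex, and compact in the weak $L_2$ topology on compact sets. Given $J\in\mathcal B$, take $V$ from Proposition~\ref{prop:bulk} and let $J'=J-LV$. Apply Proposition~\ref{prop:wall} to the part of $J'$ in one cell of each orbit, and extend by symmetry. Transplanting and summing, we obtain an odd triple $U_1$, an invariant field $\xi_0$, and a number $c_i\ge0$ for each bump, with
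$$\|U_1\|+\|\nabla\xi_0\|_\infty+\sup c_i\le C'_\varepsilon\eta.$$
We set $\eta=\sigma^2\delta^3/C'_\varepsilon$, and give the bump number $i$ the size $\delta$ and the amplitude
$$\sigma_i=(c_i/\delta^3)^{1/2}\le\sigma.$$
Let $\xi_i$ be its deformation and $J_i$ its source \eqref{eq:bumpsource}, transplanted to $\Omega_0$. The $\xi_i$ have disjoint supports when $\delta$ is small. Define
$$U=U_0+V+U_1+\sum_i\mE J_i,\qquad\xi=\xi_0+\sum_i\xi_i.$$

Using (a) and \eqref{eq:bumpsource}, and up to transplantation errors $o(1)$, we have
\begin{align*}
 LU-Q(\xi)[U]-J={}&LU_0+\Big(LU_1-Q'(\xi_0)[U_0]-\sum c_ib_i-J'\Big)\\
 &-\sum(\mR J_i-c_ib_i)-Q(\xi)[V+U_1]\\
 &-\Big(Q(\xi)-Q'(\xi_0)-\sum Q(\xi_i)\Big)[U_0]\\
 &-\sum\big(Q(\xi)-Q(\xi_i)\big)[\mE J_i].
\end{align*}
All six terms are supported in $d\le D$. The first is estimated by \eqref{eq:defect}. The second has norm at most $CC_1\varepsilon\eta$, with $C$ depending only on the overlap of the boxes and the variation of the weights on them. The third is at most $C_\varepsilon(\sigma^3+\epsilon(\delta))\delta^3$ by Lemma~\ref{lem:bump}. The fourth is at most $C_\varepsilon\sigma\eta$, and so is the fifth, since its matrix is $O(|\nabla\xi_0|(|\nabla\xi_0|+C_\varepsilon\sigma))$ pointwise.

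In the sixth term, $Q(\xi)-Q(\xi_i)=O(C_\varepsilon\eta)$ outside the other bumps, while $[\mE J_i]$ has norm at most $C_\varepsilon\delta^{3/2}$. The other bumps have volume $O(\delta^3)$, and on them $[\mE J_i]=O(C_\varepsilon\delta^3)$ pointwise, by (b). So this term is at most $C_\varepsilon\delta^{9/2}$. Altogether
$$\|LU-Q(\xi)[U]-J\|\le\Big(CC_1\varepsilon+C_\varepsilon\sigma+C_\varepsilon\frac{\epsilon(\delta)+\delta^{3/2}}{\sigma^2}\Big)\eta+Ce^{-\mu D/2}+o(1).$$
Choosing the parameters in the stated order, we make the right hand side at most $\eta$. Then
$$J\mapsto J-\big(LU-Q(\xi)[U]\big)$$
maps $\mathcal B$ into itself. It is weakly continuous. Indeed, if $J$ converges weakly, then so do $[V]$, $J'$, $[U_1]$ and $LU_1$, while $\xi$ converges locally in $C^1$ and each $J_i$ converges in $L_2$. The Schauder--Tychonoff theorem gives a fixed point, and there $LU=Q(\xi)[U]$.

We thus have a Maxwell field with $n\times E=0$ in the domain $(\mathrm{id}+\xi)\Omega_0$. It is non-zero, since $\|U-U_0\|\le C_\varepsilon\delta^{3/2}$, while $[U_0]$ has norm bounded below in each box by \eqref{eq:model}. The field $\xi$ is smooth away from $0$, with $|\nabla^j\xi|\le C_j\ell^{1-j}$ and $|\nabla\xi|\le C_\varepsilon\sigma$. Elliptic regularity at the scale $\ell$, the bound $\|U\|\le C$ and \eqref{eq:W} give the stated decay, with any exponent smaller than $a$. Since $a$ was arbitrarily large, this suffices.

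It remains to see that the domain is an epigraph. In each chart, the normal of $\Omega_0$ is $(e_x-f'e_y)/(1+(f')^2)^{1/2}+o(1)$, where $e_x\cdot e_3=\sin\alpha$ and $e_y\cdot e_3=0$. So $n\cdot e_3\ge c>0$. This persists under the deformation if $\sigma$ is small, which we may require since $\alpha$ was fixed first. The deformed domain lies between the cones $\vartheta<\alpha/2$ and $\vartheta<2\alpha$. Every vertical line other than the axis therefore crosses its boundary exactly once. So the boundary is the graph of a function $h\ge0$ with $h(0)=0$, which is smooth away from $0$ and has bounded gradient.
\end{proof}

\subsection{The obstacle and its resonances}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $\beta\ge1$. Take $h$, $k_*$ and $(E,H)$ from Theorem~\ref{thm:cone}, with $a=3\beta+6$. Let $\delta_1$ be small, $\delta_{j+1}=\delta_j^4$ and $k_j=k_*/\delta_j$. Choose smooth radial cutoffs $\chi_j$ on $\R^2$, equal to $1$ for $\delta_j^{3/2}\le|x'|\le\delta_j^{1/2}$ and supported in $\frac12\delta_j^{3/2}\le|x'|\le2\delta_j^{1/2}$, with $|\nabla\chi_j|\le C/|x'|$. Their supports are disjoint, and since $h(x')\le C|x'|$, the function
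$$\tilde h(x')=\sum_j\chi_j(x')\,\delta_jh(x'/\delta_j)$$
is Lipschitz, with a constant independent of $\delta_1$.

Take a smooth convex body in $x_3\le0$ whose boundary is flat near the origin, and replace the flat part by the graph of $\tilde h$. This defines $\Omega^+$. If $\delta_1$ is small, then rays from a small ball around an interior point of the $x_3$-axis meet the modified part almost vertically. So $\Omega^+$ is star-shaped with respect to this ball.

For a suitable $C_2$, the exterior $\Omega$ coincides with the dilated epigraph $x_3>\delta_jh(x'/\delta_j)$ in the shell $C_2\delta_j^{3/2}\le|x|\le\delta_j^{1/2}$. Let $F_j=E_j+*H_j$ be the dilated eigenfield, multiplied by a cutoff which is supported in this shell and is $1$ for $2C_2\delta_j^{3/2}\le|x|\le\frac12\delta_j^{1/2}$. Then $N^+F_j=0$ on $\pd\Omega$, and $\|F_j\|^2_{L_2(\Omega)}$ is comparable to $k_j^{-3}$. The sources
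$$M=\curl E_j-ik_jH_j,\qquad P=\curl H_j+ik_jE_j$$
are supported where the cutoff varies, and $n\cdot M=0$ on $\pd\Omega$. By Theorem~\ref{thm:cone} and Stein's extension theorem, for large $j$ they extend to $\R^3$ with support in $B$ and with $W^2_\infty$ norms at most
$$\varepsilon_j=\exp(-k_j^{\beta+2}).$$

For $|k-k_j|\le20$, let $F^0(k)$ be the outgoing solution of Maxwell's equations in $\R^3$ with wave number $k$ and these sources. It is given by convolutions with $\Phi_k$, is holomorphic in $k$, and is $O(k_j^C\varepsilon_j)$ on $B$. Since $n\cdot M=0$, the datum $g(k)=-N^+F^0(k)$ satisfies the constraint $\nabla_T\times E_T=ikH_N$. At $k=k_j$, the outgoing electromagnetic field $F_j-F^0(k_j)$ has the datum $g(k_j)$. Hence
$$\Gamma(k_j)\ge ck_j^{-C}/\varepsilon_j,$$
and both lower bounds follow, after discarding finitely many $j$.

To find the resonances we adapt the maximum principle argument of Tang and Zworski~\cite{TZ}. Let
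$$f(k)=2T_k^{-1}(I+S)g(k),\qquad m(k)=\int_\Omega\big(F^0(k)+C_k^\Omega f(k),F_j\big)\,dx.$$
By uniqueness, $m(k_j)=\|F_j\|^2\ge ck_j^{-3}$. For $\im k>0$, the field $F^0+C_k^\Omega f$ solves Maxwell's equations with the sources $(M,P)$ and with $n\times E=0$. Poynting's identity then gives $|m(k)|\le C\varepsilon_j/\im k$.

Put $k_0=k_j+i$ and write $T_k=T_{k_0}(I+K(k))$. By Lemma~\ref{lem:rellich}, $\|T_{k_0}^{-1}\|\le Ck_j$. The kernel of $C_k-C_{k_0}$ is $O(k_j^2/|x-y|)$, so $K(k)$ has norm $O(k_j^3)$ in the Schatten class $S_4$ for $|k-k_0|\le17$. The regularized determinant $\mathcal D(k)=\det_4(I+K(k))$ has $\mathcal D(k_0)=1$. Both $\mathcal D$ and $\mathcal D\,(I+K)^{-1}$ are holomorphic and bounded by $\exp(Ck_j^{12})$, by \cite[Sec.~XI.9]{DS}. In particular $f$ and $m$ are meromorphic.

Let $\rho=\frac13\exp(-k_j^\beta)$ and $\mathcal M=k_j^{\beta+13}$. By Cartan's minimum modulus theorem \cite[Ch.~I, Thm.~11]{Le}, we have $\log|\mathcal D|\ge-Ck_j^{12}\log(1/\rho)$ in $|k-k_0|\le3$, outside discs whose radii sum to at most $\rho/4$. So there is a circle around $k_j$, of radius between $\rho$ and $2\rho$, on which $|m|\le e^{\mathcal M}$.

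Assume that $f$ has no pole inside this circle, and consider the part of the disc below the line $\im k=\rho/\mathcal M$. There $|m|\le C\varepsilon_j\mathcal M/\rho$ on the straight side, and the circular side has harmonic measure $O(1/\mathcal M)$ at $k_j$. The two constants theorem gives $|m(k_j)|\le C(\varepsilon_j\mathcal M/\rho)^{1/2}$, which is false for large $j$.

Hence $f$ has a pole within $2\rho$ of $k_j$. For $\im k>0$ we have $C_k^-f=f$ and $N^+f=g$, and $C_k^\Omega f$ has no scalar or $3$-vector part. These identities continue meromorphically. Since $g$ is holomorphic, the leading Laurent coefficient of $f$ shows that the pole is a Maxwell resonance.
\end{proof}

\section{Relation to classical estimates}\label{sec:compare}

The conductor in Theorem~\ref{thm:lower} is star-shaped, so its sound-soft cut-off resolvent is $O(1/k)$ by \cite{CM}. One and the same obstacle thus obeys the non-trapping estimate for sound-soft waves, and violates every estimate $e^{Ck}$ for electromagnetic waves. In particular, neither Morawetz' estimate nor Burq's has an analogue for Maxwell's equations in the Lipschitz class. The growth is not a defect of the spin equation, since $\Gamma(k)$ does not refer to any integral formulation. Any linear integral equation which solves the problem, and whose data and field maps are polynomially bounded in $k$, has an inverse of the same size up to powers of $k_j$.

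The bumps in Section~\ref{sec:wall} cannot be replaced by the classical Hadamard variation. To see this, let $v=e^{-\lambda z}\tilde\phi(x,y)$, where $\tilde\phi$ is any solution of $(\Delta+\Lambda^2)\tilde\phi=0$ which vanishes on the wall of a model. The transverse magnetic field $\tH=\curl(ve_z)$, $\tE=\curl\tH$ solves \eqref{eq:adjoint} with its boundary conditions. On the wall, $\tH=-\pd_nv\,e_\tau$ and $\tE=-\lambda\pd_nv\,n$, so \eqref{eq:first} holds by \eqref{eq:model}. All these fields annihilate every first order variation of the wall, and they are excluded only by the second order term \eqref{eq:moment}.

Finally, the Lipschitz constant of our conductors necessarily grows with $\beta$, since the exponent in Section~\ref{sec:upper} depends only on the Harnack chain constants of $\Omega$. We have not determined the optimal dependence, nor whether \eqref{eq:intro} holds with $e^{Ck}$ for all conductors with $C^1$ boundary.

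\end{document}
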